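\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\textbf{\textup{Proof}}}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\Ic{\mathcal{I}}
\def\Tc{\mathcal{T}}
\def\ind{\mathbf{1}}

\begin{document}

\title{\textbf{The Optimal Boundary for Irreversible Investment with Stochastic Costs: a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} De Angelis, Federico and Ferrari characterized the optimal boundary of an irreversible investment problem with stochastic costs as the unique continuous solution of a nonlinear integral equation of Fredholm type. We give a short probabilistic proof of their theorem under weaker assumptions. It uses no partial differential equations, smooth fit or local times. The equation follows from a telescoping sum. Jumps of the boundary are excluded because, next to a jump, the value of waiting would be at most quadratic and at least linear in the distance from it.

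\section{Introduction}

This paper concerns the singular stochastic control problem
\begin{equation}\label{OCP}
V(x,y,z):=\inf_{\nu}\E\bigg[\int_0^\infty e^{-rt}c(X^x_t,z+\nu_t)\,dt+\int_{[0,\infty)}e^{-rt}Y^y_t\,d\nu_t\bigg],
\end{equation}
solved by De Angelis, Federico and Ferrari in \cite{DFF}. A firm raises its capacity from $z$ to $z+\nu_t$, while two independent diffusions $X$ and $Y$ describe demand and the unit price of capacity. To each level $z$ corresponds an optimal stopping problem for $(X,Y)$, with a boundary $x\mapsto y^*(x;z)$. The main theorem of that paper \cite[Th.~4.10]{DFF} states that this curve is continuous and is the only solution, in a natural class, of a nonlinear integral equation. Together the curves form the surface at which the optimal capacity is reflected \cite[Th.~5.9]{DFF}. (We follow the numbering of the arXiv version.) We prove both statements, as Theorems \ref{thm:main} and \ref{thm:control}, without using any result of \cite{DFF}.

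The first task is to represent the value of the stopping problem as an expected integral along the whole path of $(X,Y)$. In \cite{DFF} this is done by solving variational inequalities in $W^{2,p}$ on bounded domains and passing to the limit. Cai and De Angelis \cite{CD} pointed out that their change of variable formula shortens this step, once the value is known to be $C^1$ and if the diffusion coefficients are locally Lipschitz; see \cite{DLG} for a recent variant and \cite{CS,CCMS} for an approach by potential theory. It is also known, from Jacka \cite{J} and El Karoui et al.\ \cite{EKPPQ}, that the obstruction to such a representation is a local time term carried by the boundary. Our argument is an elementary counterpart of that fact. We divide time into short intervals and observe that only those in which the path touches the boundary produce an error.

The second task is the continuity of the boundary. The proof in \cite{DFF}, which adapts \cite{DeA15}, establishes $C^1$ regularity of the value and then differentiates an elliptic equation. Peskir \cite{P19} treats general two-dimensional diffusions by proving smooth fit along a hypothetical jump and then showing that smooth fit excludes the jump, by means of PDE regularity and local time-space calculus. The extension in \cite{CDP} also relies on smooth fit, and \cite{DeA20} gives a probabilistic analogue of Hopf's lemma for a related problem with finite horizon. We keep the underlying idea, that smooth fit is incompatible with Hopf's lemma, but replace both by direct estimates on the value itself. No derivative has to exist. Unlike the result of \cite{P19}, our argument exploits the independence of $X$ and $Y$.

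For the third task, uniqueness, we follow the scheme of Peskir \cite{P05} (see also \cite[Sec.~25]{PS}), used in several dimensions in \cite{CS,DFF}. We streamline it by starting the process on the competing boundary, where the strict inequality that is needed follows from a small-time estimate already used for continuity. The passage to the optimal control is the argument of \cite{BK,EK}, as in \cite{DFF}, with a shorter check of integrability.

In summary, the simplification lies mainly in Theorem \ref{thm:rep} and Proposition \ref{prop:cont}. Apart from textbook facts on one-dimensional diffusions, the only input is the classical theorem on the optimality of the first entry time into the stopping region. Several hypotheses of \cite{DFF} become unnecessary, among them all regularity conditions on the transition densities (see Remark \ref{rem:ass}).

Section \ref{sec:model} lists the assumptions. Section \ref{sec:os} studies the stopping problems and proves the representation. Section \ref{sec:boundary} characterizes the boundary, and Section \ref{sec:control} constructs the optimal control.

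\section{The Irreversible Investment Problem}\label{sec:model}

Let $(W^1,W^2)$ be a planar Brownian motion with its augmented filtration, and let
\[
dX^x_t=\mu_1(X^x_t)dt+\sigma_1(X^x_t)dW^1_t,\qquad dY^y_t=\mu_2(Y^y_t)dt+\sigma_2(Y^y_t)dW^2_t,
\]
with $X^x_0=x\in\Ic_1=(\underline x,\overline x)\subseteq\R$ and $Y^y_0=y\in\Ic_2=(\underline y,\overline y)\subseteq(0,\infty)$. We write $Q:=\Ic_1\times\Ic_2$ and $\xi_t:=(X^x_t,Y^y_t)$. Topological notions for subsets of $Q$ are relative to $Q$. In \eqref{OCP} we have $r>0$ and $z\ge0$, and $\nu$ ranges over the set $\mathcal V$ of adapted, right-continuous, nondecreasing processes with $\nu_{0-}=0$.

\begin{Assumption}\label{ass:sde}
On $\Ic_i$, $i=1,2$, the drift $\mu_i$ is Lipschitz, and $\sigma_i$ is strictly positive and H\"older continuous with exponent $\gamma\in[\frac12,1]$. Neither process reaches an endpoint of its interval in finite time. For $t>0$ the variables $X^x_t$ and $Y^y_t$ have densities $p_1(t,x,\cdot)$ and $p_2(t,y,\cdot)$.
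\end{Assumption}

By \cite[Secs.~5.2--5.4]{KS} the equations have unique strong solutions, $\xi$ is a strong Markov process, and all its moments are bounded on bounded time intervals. Moreover the \emph{comparison principle} holds: if $x\le x'$, then a.s.\ $X^x_t\le X^{x'}_t$ for all $t$, and likewise for $Y$.

\begin{Assumption}\label{ass:cost}
The cost $c\ge0$ is continuous, and is convex and differentiable in $z$. Its derivative $c_z$ is continuous, and is nonincreasing in $x$. For some $\beta\ge0$, $\kappa<r$ and constants $K$, $K_z$,
\[
c(x,z)+|c_z(x,z)|\le K_z(1+|x|^\beta),\qquad \E|X^x_t|^\beta\le K(1+|x|^\beta)e^{\kappa t}.
\]
\end{Assumption}

\begin{Assumption}\label{ass:Y}
The function $g(y):=ry-\mu_2(y)$ is strictly increasing. The process $e^{-rt}Y^y_t$ is of class (D) and tends to $0$ a.s.\ as $t\to\infty$; we give it the value $0$ at $t=\infty$.
\end{Assumption}

These assumptions are in force throughout.

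\begin{Remark}\label{rem:ass}
All of them are implied by the hypotheses of \cite[Th.~4.10]{DFF}; in particular $g$ is strictly increasing there because $\mu_2'<r$. We do not need the continuity and $L^q$ bounds of the densities in \cite[Ass.~3.8]{DFF}, the conditions on their derivatives in \cite[Ass.~4.5]{DFF}, the $C^{1+\delta}$ regularity of $\mu_2$ and $\sigma_2$, or the H\"older continuity of $c_z$.
\end{Remark}

The following estimate will be used twice.

\begin{Lemma}\label{lem:small}
For every $(x,y)\in Q$ one has $\ \lim_{t\downarrow0}\P\big(X^x_t\le x-\sqrt t,\ Y^y_t>y\big)>0$.
\end{Lemma}

\begin{proof}
Since $\E|X^x_s-x|^2=O(s)$, the variable
\[
X^x_t-x-\sigma_1(x)W^1_t=\int_0^t\mu_1(X^x_s)ds+\int_0^t\big(\sigma_1(X^x_s)-\sigma_1(x)\big)dW^1_s
\]
has second moment $O(t^{1+\gamma})$. The same holds for $Y$. Hence $(\xi_t-\xi_0)/\sqrt t$ converges in law to a pair of independent, nondegenerate Gaussian variables.
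\end{proof}

\section{The Associated Optimal Stopping Problems}\label{sec:os}

Let $\Tc$ be the set of stopping times with values in $[0,\infty]$, and define
\begin{equation}\label{OS}
v(x,y;z):=\sup_{\tau\in\Tc}\Psi_{x,y,z}(\tau),\qquad
\Psi_{x,y,z}(\tau):=\E\bigg[\int_0^\tau e^{-rt}c_z(X^x_t,z)dt-e^{-r\tau}Y^y_\tau\bigg].
\end{equation}
Until Section \ref{sec:control} the level $z$ is fixed and mostly omitted from the notation. We set
\[
u(x,y):=v(x,y;z)+y,\qquad F(x,y):=c_z(x,z)+g(y),\qquad Rf(x,y):=\E\int_0^\infty e^{-rt}f(\xi_t)dt .
\]
Thus $u$ is the value of waiting. The function $F$ is continuous, nonincreasing in $x$ and strictly increasing in $y$.

\begin{Lemma}\label{lem:u}
One has $R|F|<\infty$, $Rg(x,y)=y$, and
\begin{equation}\label{u}
u(x,y)=\sup_{\tau\in\Tc}\E\int_0^\tau e^{-rt}F(\xi_t)dt .
\end{equation}
\end{Lemma}

\begin{proof}
For bounded $\tau$, It\^o's formula gives
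\begin{equation}\label{ito}
\E\big[e^{-r\tau}Y^y_\tau\big]=y-\E\int_0^\tau e^{-rt}g(Y^y_t)dt .
\end{equation}
The function $g$ is increasing and Lipschitz on $\Ic_2\subseteq(0,\infty)$, hence bounded below. We may therefore extend \eqref{ito} from $\tau\wedge n$ to any $\tau\in\Tc$, by Assumption \ref{ass:Y} on the left and monotone convergence on the right. This proves \eqref{u}. Taking $\tau=\infty$ gives $Rg=y$, and so $R|g|<\infty$. Finally, $R|c_z|<\infty$ by Assumption \ref{ass:cost}.
\end{proof}

\begin{Proposition}\label{prop:u}
The function $u$ is nonnegative, nonincreasing in $x$, nondecreasing in $y$, and continuous. It is strictly positive wherever $F>0$.
\end{Proposition}

\begin{proof}
In \eqref{u}, the choice $\tau=0$ gives $u\ge0$, and the exit time from the open set $\{F>0\}$ gives the last claim. Monotonicity follows from the comparison principle. That principle and $Rg=y$ also give
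\[
|u(x,y)-u(x',y')|\le\E\int_0^\infty e^{-rt}\big|c_z(X^x_t,z)-c_z(X^{x'}_t,z)\big|dt+|y-y'| .
\]
By comparison and Gronwall's lemma, $\E|X^x_t-X^{x'}_t|=|\E[X^x_t-X^{x'}_t]|\le e^{Lt}|x-x'|$, where $L$ is the Lipschitz constant of $\mu_1$. So the integrand tends to $0$ in measure as $x'\to x$. For $x,x'\in[a,a']\subset\Ic_1$ it is dominated by $e^{-rt}(c_z(X^a_t,z)-c_z(X^{a'}_t,z))$, and continuity follows.
\end{proof}

The continuation region $\Cc_z:=\{u>0\}$ is therefore open, and the stopping region $\Ac_z:=\{u=0\}$ is closed. Put
\[
\tau^*=\tau^*(x,y;z):=\inf\{t\ge0\,|\,\xi_t\in\Ac_z\},\qquad U_t:=e^{-rt}u(\xi_t).
\]
We use the basic theorem of Markovian optimal stopping in the following form (see \cite[Sec.~3.3]{S} and \cite[Secs.~2 and 6]{PS}). \emph{If $\xi$ is a continuous strong Markov process, $F$ and the value $u$ in \eqref{u} are continuous, and $R|F|<\infty$, then $\tau^*$, possibly infinite, is optimal in \eqref{u}. Moreover, for bounded stopping times $\rho\le\rho'$,}
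\begin{equation}\label{DP}
\E[U_\rho]\ge\E\bigg[\int_\rho^{\rho'}e^{-rt}F(\xi_t)dt+U_{\rho'}\bigg],\qquad\text{\emph{with equality if $\rho'\le\tau^*$.}}
\end{equation}

\begin{Theorem}\label{thm:rep}
One has $u=R(F\ind_{\Cc_z})$ on $Q$.
\end{Theorem}

\begin{proof}
Write $f:=F\ind_{\Cc_z}$ and $\Gamma:=\partial\Ac_z$.

\emph{Step 1: one time interval.} Fix $h>0$ and let $\rho:=h\wedge\inf\{t\ge0\,|\,\xi_t\in\Gamma\}$. For every starting point,
\[
u(x,y)=\E\bigg[\int_0^\rho e^{-rt}f(\xi_t)dt+U_\rho\bigg].
\]
Indeed, for $(x,y)\in\Cc_z$ this is the equality case of \eqref{DP}. For $(x,y)\in\Ac_z$ the path stays in $\Ac_z$ up to time $\rho$, and both sides vanish. Next, $U_\rho=0\le U_h$ on $\{\rho<h\}$, so \eqref{DP} gives
\[
0\le\E[U_h-U_\rho]\le-\E\int_\rho^he^{-rt}F(\xi_t)dt .
\]
Since $|f|\le|F|$ and $|f-F|\le|F|$, the last two displays imply
\begin{equation}\label{onestep}
\bigg|\,\E\bigg[\int_0^he^{-rt}f(\xi_t)dt+U_h\bigg]-u(x,y)\bigg|\le\E\int_\rho^he^{-rt}|F(\xi_t)|dt .
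\end{equation}

\emph{Step 2: summation.} Let $\chi_h(t)$ be the indicator of the event that $\xi$ meets $\Gamma$ during $[(t-h)^+,t]$. By \eqref{onestep} and the Markov property at time $kh$,
\[
\bigg|\,\E\bigg[\int_{kh}^{(k+1)h}e^{-rt}f(\xi_t)dt+U_{(k+1)h}-U_{kh}\bigg]\bigg|\le\E\int_{kh}^{(k+1)h}e^{-rt}|F(\xi_t)|\chi_h(t)dt .
\]
As $0\le u\le R|F|$, we have $\E[U_t]\le\E\int_t^\infty e^{-rs}|F(\xi_s)|ds\to0$. Summing over $k\ge0$ thus yields
\begin{equation}\label{sum}
|Rf(x,y)-u(x,y)|\le\E\int_0^\infty e^{-rt}|F(\xi_t)|\chi_h(t)dt .
\end{equation}
Since $\Gamma$ is closed and $\xi$ is continuous, $\chi_h(t)\downarrow\ind_\Gamma(\xi_t)$ as $h\downarrow0$. By dominated convergence it remains to check that $\P(\xi_t\in\Gamma)=0$ for $t>0$.

If $(x_0,y_0)\in\Gamma$, then by monotonicity of $u$ the open quadrant $\{x>x_0,\ y<y_0\}\cap Q$ lies in $\Ac_z$, and hence misses $\Gamma$. So each line $x+y=\text{const}$ meets $\Gamma$ at most once, and $\Gamma$ is Lebesgue null. As $\xi_t$ has a density, the proof is complete.
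\end{proof}

\section{Characterization of the Optimal Boundary}\label{sec:boundary}

With the convention $\inf\emptyset=\overline y$, define
\[
y^*(x)=y^*(x;z):=\inf\{y\in\Ic_2\,|\,u(x,y)>0\},\qquad\vartheta(x):=\inf\{y\in\Ic_2\,|\,F(x,y)>0\}.
\]
Both functions take values in $[\underline y,\overline y]\subseteq[0,\infty]$. Proposition \ref{prop:u} shows that
\begin{equation}\label{regions}
\Cc_z=\{(x,y)\in Q\,|\,y>y^*(x)\},\qquad\Ac_z=\{(x,y)\in Q\,|\,y\le y^*(x)\},
\end{equation}
that $y^*\le\vartheta$, and that $y^*$ is nondecreasing. Since $\Cc_z$ is open, $y^*$ is upper semicontinuous and therefore right-continuous.

\begin{Proposition}\label{prop:cont}
The function $y^*:\Ic_1\to[\underline y,\overline y]$ is continuous.
\end{Proposition}

\begin{proof}
Otherwise there are $x_0\in\Ic_1$ and numbers
\[
y^*(x_0-)<y_0<y_1<y_2<y^*(x_0).
\]
Then $u(x_0,y_2)=0$, while the quadrant $\{x<x_0,\ y>y_0\}\cap Q$ lies in $\Cc_z$. We derive two incompatible bounds on $u(x,y_2)$ as $x\uparrow x_0$.

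\emph{Step 1: a quadratic upper bound.} Start $\xi$ at $(x_0,y_2)$. For small $h>0$, the monotonicity of $u$ and \eqref{DP} give
\[
e^{-rh}\,u(x_0-\sqrt h,y_2)\,\P\big(X^{x_0}_h\le x_0-\sqrt h,\ Y^{y_2}_h>y_2\big)\le\E[U_h]\le\E\int_0^h|F(\xi_t)|dt=O(h),
\]
where the last estimate holds because $F$ has polynomial growth. By Lemma \ref{lem:small},
\begin{equation}\label{quadratic}
u(x,y_2)=O\big((x_0-x)^2\big)\qquad\text{as }x\uparrow x_0 .
\end{equation}

\emph{Step 2: a linear lower bound.} For $x<x_0$ let $\theta_x$ be the hitting time of $x_0$ by $X^x$, and let $\eta$ be the hitting time of $y_0$ by $Y^{y_1}$. Fix $a\in(\underline x,x_0)$ and $s>0$ with $\P(\theta_a>s)>0$. Set
\[
\Delta_t:=g(Y^{y_2}_t)-g(Y^{y_1}_t)\ge0,\qquad k:=\E\int_0^{s\wedge\eta}e^{-rt}\Delta_t\,dt .
\]
The constant $k$ does not depend on $x$. It is strictly positive because $\Delta$ is continuous, $\Delta_0>0$ and $\eta>0$.

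The time $\tau:=\tau^*(x,y_1;z)$ is at least $\theta_x\wedge\eta$, as the quadrant above lies in $\Cc_z$. Using $\tau$ for the starting point $(x,y_2)$, and then the independence of $\theta_x$ from $(\Delta,\eta)$, we find
\[
u(x,y_2)\ge u(x,y_1)+\E\int_0^\tau e^{-rt}\Delta_t\,dt\ge\E\bigg[\ind_{\{\theta_x>s\}}\int_0^{s\wedge\eta}e^{-rt}\Delta_t\,dt\bigg]=k\,\P(\theta_x>s).
\]
Let $S$ be a scale function of $X$; it is $C^1$ with $S'>0$ \cite[Sec.~5.5]{KS}. For $x\in(a,x_0)$ the process $X^x$ reaches $a$ before $x_0$ with probability $(S(x_0)-S(x))/(S(x_0)-S(a))$. By the strong Markov property at that time,
\[
u(x,y_2)\ge k\,\P(\theta_a>s)\,\frac{S(x_0)-S(x)}{S(x_0)-S(a)} .
\]
Since $S'(x_0)>0$, this contradicts \eqref{quadratic}.
\end{proof}

\begin{Remark}
Step 1 takes the place of smooth fit, and Step 2 that of Hopf's lemma for $u_y$. Neither uses Theorem \ref{thm:rep} or the transition densities.
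\end{Remark}

As in \cite{DFF}, let $\mathcal M_z$ be the class of continuous nondecreasing functions $b:\Ic_1\to[\underline y,\overline y]$ with $b\le\vartheta$, and put $\Dc_b:=\{x\in\Ic_1\,|\,b(x)\in\Ic_2\}$. The main result is the following.

\begin{Theorem}\label{thm:main}
Suppose that $\Cc_z$ and $\Ac_z$ are nonempty. Then $y^*(\,\cdot\,;z)$ is the unique $b\in\mathcal M_z$ with $\Dc_b\ne\emptyset$ that satisfies, for all $x\in\Dc_b$,
\begin{align}\label{IE}
-b(x)=\int_0^\infty e^{-rt}\int_{\underline x}^{\overline x}p_1(t,x,x')\bigg[&c_z(x',z)\int_{b(x')}^{\overline y}p_2(t,b(x),y')\,dy'\nonumber\\
&-\int_{\underline y}^{b(x')}\big(ry'-\mu_2(y')\big)p_2(t,b(x),y')\,dy'\bigg]dx'\,dt .
\end{align}
\end{Theorem}

\begin{proof}
For $b\in\mathcal M_z$ define
\[
C_b:=\{(x,y)\in Q\,|\,y>b(x)\},\qquad A_b:=Q\setminus C_b,\qquad w_b:=R(F\ind_{C_b}).
\]
The right-hand side of \eqref{IE} is the value at $(x,b(x))$ of $R(c_z\ind_{C_b}-g\ind_{A_b})=w_b-Rg$. Since $Rg=y$, equation \eqref{IE} says exactly that
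\begin{equation}\label{IE2}
w_b=0\quad\text{on the graph }\ \Gamma_b:=\{(x,y)\in Q\,|\,y=b(x)\}.
\end{equation}

\emph{Existence.} By Proposition \ref{prop:cont} and the lines preceding it, $y^*\in\mathcal M_z$. As both regions are nonempty, $y^*$ is neither identically $\underline y$ nor identically $\overline y$, so $\Dc_{y^*}\ne\emptyset$ by continuity. Theorem \ref{thm:rep} and \eqref{regions} give $w_{y^*}=u$, which vanishes on $\Gamma_{y^*}\subseteq\Ac_z$.

\smallskip
\emph{Uniqueness.} Let $b\in\mathcal M_z$ satisfy $\Dc_b\ne\emptyset$ and \eqref{IE2}, and write $w:=w_b$. By the strong Markov property,
\begin{equation}\label{dynkin}
w(x,y)=\E\bigg[\int_0^\rho e^{-rt}(F\ind_{C_b})(\xi_t)dt+e^{-r\rho}w(\xi_\rho)\ind_{\{\rho<\infty\}}\bigg],\qquad\rho\in\Tc .
\end{equation}
We apply this identity with three stopping times.

\emph{Step 1: $w=0$ on $A_b$, and $w\le u$ on $Q$.} Let $\rho$ be the first entry time into the closed set $\Gamma_b$. The last term in \eqref{dynkin} vanishes by \eqref{IE2}. As $b$ is continuous, the path stays on one side of $\Gamma_b$ before time $\rho$. Hence $w=0\le u$ on $A_b$, while on $C_b$ we have $w=\E\int_0^\rho e^{-rt}F(\xi_t)dt\le u$.

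\emph{Step 2: $b\ge y^*$.} Suppose that $b(x_1)<y^*(x_1)$. Then there is $x_0$ with
\[
\underline y<y_0:=b(x_0)<y^*(x_0).
\]
Indeed, if $b(x_1)>\underline y$ we take $x_0=x_1$. Otherwise, since $b$ is continuous, nondecreasing and not identically $\underline y$, it takes a value in $(\underline y,y^*(x_1))$ at some $x_0>x_1$, and $y^*(x_1)\le y^*(x_0)$.

Start $\xi$ at $(x_0,y_0)$, and let $\rho>0$ be its exit time from the open set $G:=\{(x,y)\in Q\,|\,y<y^*(x)\}$. On $\{\rho<\infty\}$ we have $\xi_\rho\in\Ac_z$, so $w(\xi_\rho)\le u(\xi_\rho)=0$. Thus \eqref{dynkin} gives
\begin{equation}\label{contra}
0=w(x_0,y_0)\le\E\int_0^\rho e^{-rt}(F\ind_{C_b})(\xi_t)dt .
\end{equation}
Now $F<0$ on $G$, because $y^*\le\vartheta$ and $F$ is strictly increasing in $y$. Moreover $C_b$ contains $\{x\le x_0,\ y>y_0\}\cap Q$, because $b$ is nondecreasing. By Lemma \ref{lem:small} and $\P(\rho\le t)\to0$, we have $\P(\xi_t\in C_b,\ t<\rho)>0$ for all small $t>0$. The right-hand side of \eqref{contra} is therefore strictly negative, a contradiction.

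\emph{Step 3: $b\le y^*$.} Take $\rho=\tau^*$. By Step 2, $\Ac_z\subseteq A_b$, so the last term in \eqref{dynkin} vanishes by Step 1. Since $b\le\vartheta$, we have $F\le0$ on $A_b$, and hence
\[
w=\E\int_0^{\tau^*}e^{-rt}(F\ind_{C_b})(\xi_t)dt\ge\E\int_0^{\tau^*}e^{-rt}F(\xi_t)dt=u .
\]
It follows that $u=0$ on $A_b$. Thus $A_b\subseteq\Ac_z$, that is, $b\le y^*$.
\end{proof}

\section{The Optimal Control}\label{sec:control}

We now let $z$ vary and add the last hypothesis of \cite{DFF}.

\begin{Assumption}\label{ass:cz}
For each $x\in\Ic_1$, $c_z(x,z)\to\infty$ as $z\to\infty$.
\end{Assumption}

Define
\begin{gather*}
\Phi(x,z):=\E\int_0^\infty e^{-rt}c(X^x_t,z)dt,\qquad\varphi(x,z):=\E\int_0^\infty e^{-rt}c_z(X^x_t,z)dt,\\
z^*(x,y):=\inf\{q\ge0\,|\,v(x,y;q)>-y\}.
\end{gather*}
Since $c_z(x,\cdot)$ is continuous and nondecreasing, $\varphi(x,\cdot)$ is continuous by dominated convergence, and $\Phi_z=\varphi$. For $q\le q'$ we have
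\[
0\le v(x,y;q')-v(x,y;q)\le\varphi(x,q')-\varphi(x,q),
\]
so $v(x,y;\cdot)$ is continuous and nondecreasing. Consequently, for $q>0$,
\begin{equation}\label{levels}
z^*(x,y)\ge q\iff(x,y)\in\Ac_q\iff y\le y^*(x;q).
\end{equation}
The curves $y^*(\,\cdot\,;q)$ thus determine the surface $z^*$, which is upper semicontinuous because each $\Ac_q$ is closed. It is finite by Assumption \ref{ass:cz} and the last claim of Proposition \ref{prop:u}.

\begin{Theorem}\label{thm:control}
Under Assumption \ref{ass:cz}, the process $\nu^*_t:=\sup_{0\le s\le t}[z^*(\xi_s)-z]^+$ belongs to $\mathcal V$ and is optimal for \eqref{OCP}. Moreover,
\begin{equation}\label{V}
V(x,y,z)=\Phi(x,z)-\int_z^\infty\big(v(x,y;q)-\varphi(x,q)\big)dq,\qquad V_z=v .
\end{equation}
\end{Theorem}

\begin{proof}
The map $s\mapsto z^*(\xi_s)$ is finite and upper semicontinuous. Hence the supremum defining $\nu^*_t$ is attained, and $\nu^*$ is finite and right-continuous. By \eqref{levels},
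\begin{equation}\label{passage}
\{z+\nu^*_t\ge q\}=\{\tau^*(x,y;q)\le t\},\qquad q>z .
\end{equation}
So $\nu^*$ is adapted, and $\nu^*\in\mathcal V$.

For any $\nu\in\mathcal V$ and $q>z$, let $\tau_q:=\inf\{t\ge0\,|\,z+\nu_t\ge q\}\in\Tc$. Then $\tau_q\le t$ if and only if $z+\nu_t\ge q$, and therefore, path by path,
\begin{gather*}
\int_{[0,\infty)}e^{-rt}Y^y_t\,d\nu_t=\int_z^\infty e^{-r\tau_q}Y^y_{\tau_q}\,dq,\\
c(X^x_t,z+\nu_t)=c(X^x_t,z)+\int_z^\infty c_z(X^x_t,q)\ind_{\{\tau_q\le t\}}\,dq .
\end{gather*}
Because $c(x,\cdot)$ is convex and nonnegative, the negative part of $c_z$ satisfies $\int_z^\infty c_z^-(x,q)dq\le c(x,z)$. As $\Phi<\infty$, the Fubini--Tonelli theorem applies, and the cost of $\nu$ in \eqref{OCP} equals
\[
\Phi(x,z)+\int_z^\infty\E\bigg[e^{-r\tau_q}Y^y_{\tau_q}+\int_{\tau_q}^\infty e^{-rt}c_z(X^x_t,q)dt\bigg]dq
=\Phi(x,z)+\int_z^\infty\big(\varphi(x,q)-\Psi_{x,y,q}(\tau_q)\big)dq .
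\]
For each $q$ we have $\Psi_{x,y,q}(\tau_q)\le v(x,y;q)$, with equality for $\nu=\nu^*$ by \eqref{passage}. This proves the optimality of $\nu^*$ and the formula for $V$. The integrand in \eqref{V} is nonnegative (take $\tau=\infty$ in \eqref{OS}), and its integral is finite because $V\ge0$. It is also continuous in $q$, so differentiation gives $V_z=v$.
\end{proof}

\end{document}
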